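I did not settle an open problem. The paper below is a partial result toward the Sierra–Walton conjecture. It gives necessary conditions, with complete proofs, on a positively graded Lie algebra in characteristic zero whose enveloping algebra is noetherian.

```latex
\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
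\newcommand{\p}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Powers of the adjoint module]
{Powers of the adjoint module over a noetherian enveloping algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a positively graded Lie algebra in characteristic zero whose
enveloping algebra is noetherian. We prove that all exterior and symmetric
powers of the adjoint module are noetherian, and that $L$ is a finitely
generated module over the fixed subalgebra of any graded involution. The
main tool is a criterion for a Lie algebra with an involution to be of type
$\FP_n$. These results restrict a graded counterexample to the
Sierra--Walton conjecture, but do not rule one out.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a field $\kk$ of characteristic $0$, over which all vector spaces and
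tensor products are taken. We write $U(L)$ for the enveloping algebra of a Lie
algebra $L$. The following conjecture of Sierra and Walton \cite{SW14} goes
back to a question of Amayo and Stewart \cite{AS}.

\begin{conjecture}\label{conj}
If $U(L)$ is noetherian, then $L$ is finite-dimensional.
\end{conjecture}

The conjecture is known for the Witt algebra and its positive part $W_+$
\cite{SW14,SW16}, for Krichever--Novikov algebras \cite{Bu}, for simple
$\ZZ^n$-graded Lie algebras \cite{AM}, and for perfect $\ZZ^n$-graded Lie
algebras \cite{Ma}. The last two results rest on classification theorems.
They do not apply to the following class, no nonzero member of which is
perfect.

\begin{definition}\label{def:graded}
In this paper a \emph{graded Lie algebra} is a Lie algebra
$L=\bigoplus_{d\ge1}L_d$ with $[L_d,L_e]\subseteq L_{d+e}$ and
$\dim L_d<\infty$ for all $d,e$. It is of \emph{type $\FP_n$} if
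$\dim H_i(L,\kk)<\infty$ for all $i\le n$, and of \emph{type $\FP_\infty$}
if this holds for all $i$. A \emph{graded involution} is a
degree-preserving automorphism $\sigma$ with $\sigma^2=1$.
\end{definition}

We do not prove Conjecture~\ref{conj} for graded Lie algebras. What we prove
is that noetherianity forces certain large modules to be finitely generated.
This is not formal. A tensor product of finitely generated modules need not
be finitely generated, even over a one-dimensional Lie algebra $\kk x$, as
$\kk[x]\otimes\kk[x]$ shows. The adjoint module turns out to be special.

\begin{theorem}\label{ithm:main}
Let $L$ be a graded Lie algebra such that $U(L)$ is noetherian, and let
$n\ge0$. Then the following hold.
\begin{enumerate}
\item[(a)] \textnormal{[Theorem~\ref{thm:ext}]} The $U(L)$-module
$\Lambda^nL$ is noetherian.
\item[(b)] \textnormal{[Theorem~\ref{thm:sym}]} The $U(L)$-module $S^nL$ is
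noetherian.
\item[(c)] \textnormal{[Proposition~\ref{prop:cofinite}]} Both modules remain
noetherian over $U(K)$ for every graded subalgebra $K$ of finite codimension
in $L$.
\end{enumerate}
\end{theorem}

Part (a) is a case of a result on Lie algebras with an involution.

\begin{notation}[$\g$, $\h$, $\p$]\label{not:pair}
Given a graded Lie algebra $\g$ and a graded involution $\sigma$, let $\h$ and
$\p$ be the eigenspaces of $\sigma$ for $1$ and $-1$. Thus
\[
\g=\h\oplus\p,\qquad [\h,\h]\subseteq\h,\qquad [\h,\p]\subseteq\p,\qquad
[\p,\p]\subseteq\h .
\]
\end{notation}

\begin{theorem}[Theorem~\ref{thm:pair}]\label{ithm:pair}
Suppose that $U(\h)$ is noetherian. Then $\g$ is of type $\FP_n$ if and only
if $\Lambda^j\p$ is a finitely generated $U(\h)$-module for all $j\le n$.
\end{theorem}

No chain condition is imposed on $\g$ here, and the bracket
$\Lambda^2\p\to\h$ does not appear in the criterion. One consequence is:

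\begin{corollary}[Corollary~\ref{cor:inv}]\label{icor}
Let $L$ be graded with $U(L)$ noetherian. Then $L$ is a finitely generated
module over the fixed subalgebra of any graded involution. In particular,
it is a finitely generated module over $\bigoplus_dL_{2d}$.
\end{corollary}

We now compare these results with earlier work. Finite generation of
exterior powers governs the property $\FP_n$ for metabelian Lie algebras; see
Bryant and Groves \cite{BG} for finite presentability and Kochloukova
\cite{Ko} for split extensions. In that setting the module is an abelian
ideal, whereas $\p$ in Theorem~\ref{ithm:pair} need not be a subalgebra. For
Lie algebras of vector fields, finite generation of tensor products of tensor
modules was studied by explicit computation by Feigin and Fuchs \cite{FF} and
by Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. Theorem~\ref{ithm:main}
derives statements of this kind from noetherianity alone.

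The two complexes that we use are classical. They are the Hochschild--Serre
filtration attached to a subalgebra \cite{HS} and the chain version of
Cartan's Weil algebra \cite{Ca}. The relation between invariant symmetric
bilinear forms and homology in degree $3$, which is the case $n=2$ of
Lemma~\ref{lem:edge}, goes back to Koszul; see \cite{NW} for an exact
sequence. Our contribution is an induction in which noetherianity turns
finiteness of one homology group into finiteness of all of them, so that the
comparison can be repeated in every degree.

We end with the question that our method leaves open.

\begin{question}
Suppose that $U(L)$ is noetherian. Is $L^{\otimes n}$ finitely generated for
$n\ge3$? Do parts (a) and (b) of Theorem~\ref{ithm:main} hold when $L$ is not
graded?
\end{question}

Our conventions are as follows. Modules over a graded Lie algebra are
$\ZZ$-graded and vanish in sufficiently negative degrees. Tensor
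constructions carry the diagonal action. Because $U(L)$ has an
anti-automorphism, we need not distinguish left from right noetherianity.

Section~\ref{sec:prelim} collects the homological facts that we need.
Section~\ref{sec:ext} treats involutions and exterior powers, and
Section~\ref{sec:sym} treats symmetric powers. In Section~\ref{sec:cons} we
finish the proof of Theorem~\ref{ithm:main} and explain its bearing on
Conjecture~\ref{conj}.

\section{Preliminaries}\label{sec:prelim}

For an $L$-module $M$, the homology $H_i(L,M)=\Tor_i^{U(L)}(\kk,M)$ is computed
by the Chevalley--Eilenberg complex $\Lambda L\otimes M$. In particular,
$H_0(L,M)=M/LM$.

\begin{lemma}\label{lem:basic}
Let $L$ be a graded Lie algebra and $M$ an $L$-module.
\begin{enumerate}
\item[(a)] $M$ is finitely generated if and only if $\dim H_0(L,M)<\infty$.
\item[(b)] If $U(L)$ is noetherian and $M$ is finitely generated, then
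$\dim H_i(L,M)<\infty$ for all $i$. In particular, $L$ is of type
$\FP_\infty$.
\item[(c)] If $U(L)$ is noetherian and $K\subseteq L$ is a subalgebra, then
$U(K)$ is noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A generating set of $M$ spans $M/LM$. Conversely, let $M'$ be generated
by homogeneous lifts of a basis of $M/LM$, and put $N=M/M'$. Then $N=LN$.
Since $L$ lives in positive degrees, $N$ cannot have a nonzero component of
least degree. Hence $N=0$.

(b) The module $M$ has a resolution $P_\bullet$ by free modules of finite
rank. The terms of $\kk\otimes_{U(L)}P_\bullet$ are finite-dimensional.

(c) By the Poincar\'e--Birkhoff--Witt theorem, $U(L)$ is a free right
$U(K)$-module with a basis containing $1$. So $U(L)I\cap U(K)=I$ for every
left ideal $I$ of $U(K)$, and strictly ascending chains remain strict in
$U(L)$.
\end{proof}

Next we record the estimate used in both inductions.

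\begin{lemma}\label{lem:filt}
Let $0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_m$ be chain complexes.
Then, for every $i$,
\[
\dim H_i(F_m)\le\sum_{j=0}^m\dim H_i(F_j/F_{j-1}).
\]
\end{lemma}

\begin{proof}
Use induction on $m$ and the exact sequence
$H_i(F_{m-1})\to H_i(F_m)\to H_i(F_m/F_{m-1})$.
\end{proof}

\section{Involutions and exterior powers}\label{sec:ext}

In this section we prove Theorem~\ref{ithm:pair},
Theorem~\ref{ithm:main}(a) and Corollary~\ref{icor}. We keep
Notation~\ref{not:pair} and add the following.

\begin{notation}[$C$, $F_j$]\label{not:C}
Let $C=\Lambda\g=\Lambda\h\otimes\Lambda\p$ be the Chevalley--Eilenberg
complex of $\g$ with trivial coefficients. Its differential is
\[
d(x_1\wedge\dots\wedge x_m)=\sum_{a<b}(-1)^{a+b}[x_a,x_b]\wedge
x_1\wedge\dots\widehat{x_a}\dots\widehat{x_b}\dots\wedge x_m .
\]
Put $F_j=\bigoplus_{l\le j}\Lambda\h\otimes\Lambda^l\p$.
\end{notation}

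\begin{lemma}\label{lem:parity}
Each $F_j$ is a subcomplex of $C$, and:
\begin{enumerate}
\item[(a)] $H_i(F_j/F_{j-1})\cong H_{i-j}(\h,\Lambda^j\p)$ for all $i,j$;
\item[(b)] $H_n(C/F_{n-1})\cong H_0(\h,\Lambda^n\p)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Brackets of types $[\h,\h]$ and $[\h,\p]$ preserve the number of factors
from $\p$. A bracket of type $[\p,\p]$ lies in $\h$, so it lowers this
number by exactly $2$. Write $d=d_0+d_2$ accordingly. Then $F_j$ is a
subcomplex. Moreover, $F_j/F_{j-1}$ is $\Lambda\h\otimes\Lambda^j\p$ with the
differential $d_0$. Up to sign and a shift by $j$, this is the
Chevalley--Eilenberg complex of $\h$ with coefficients in $\Lambda^j\p$. This
proves (a).

The complex $C/F_{n-1}$ vanishes below degree $n$. Its terms in degrees $n+1$
and $n$ are
\[
(\h\otimes\Lambda^n\p)\oplus\Lambda^{n+1}\p\longrightarrow\Lambda^n\p .
\]
On the first summand the map is the action of $\h$, up to sign. On
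$\Lambda^{n+1}\p$ we have $d=d_2$, with image in
$\h\otimes\Lambda^{n-1}\p\subseteq F_{n-1}$. So the map vanishes on the
second summand, and its cokernel is $H_0(\h,\Lambda^n\p)$.
\end{proof}

Part (b) is the step that needs the involution. For a general subalgebra
$\h$, the summand $\Lambda^{n+1}(\g/\h)$ would impose further relations.

\begin{theorem}\label{thm:pair}
Suppose that $U(\h)$ is noetherian, and let $n\ge0$. Then $\g$ is of type
$\FP_n$ if and only if $\Lambda^j\p$ is finitely generated over $U(\h)$ for
all $j\le n$.
\end{theorem}

\begin{proof}
We begin with an observation. Suppose that $\Lambda^j\p$ is finitely
generated for all $j\le m$. Lemmas~\ref{lem:basic}(b), \ref{lem:filt}
and~\ref{lem:parity}(a) then give
\begin{equation}\label{eq:Fm}
\dim H_i(F_m)\le\sum_{j=0}^m\dim H_{i-j}(\h,\Lambda^j\p)<\infty
\qquad\text{for all }i.
\end{equation}

Assume first that $\Lambda^j\p$ is finitely generated for $j\le n$. The
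complex $C/F_n$ vanishes in degrees at most $n$. Hence $H_i(F_n)\to H_i(C)$
is surjective for $i\le n$, and \eqref{eq:Fm} shows that $\g$ is of type
$\FP_n$.

Conversely, assume that $\g$ is of type $\FP_n$. We prove by induction on
$m\le n$ that $\Lambda^m\p$ is finitely generated. This is clear for $m=0$.
Let $m\ge1$ and suppose that it holds for all smaller exponents. By
Lemma~\ref{lem:parity}(b), the long exact sequence of $F_{m-1}\subseteq C$
contains
\[
H_m(\g,\kk)\longrightarrow H_0(\h,\Lambda^m\p)\longrightarrow
H_{m-1}(F_{m-1}).
\]
The left term is finite-dimensional by assumption, and the right term is
finite-dimensional by \eqref{eq:Fm}. Thus the middle term is
finite-dimensional, and Lemma~\ref{lem:basic}(a) completes the induction.
\end{proof}

We apply this first to an involution of $L$ itself.

\begin{corollary}\label{cor:inv}
Let $L$ be graded with $U(L)$ noetherian, and let $L=\h\oplus\p$ be the
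decomposition given by a graded involution. Then $\Lambda^n\p$ is a
noetherian $U(\h)$-module for all $n$, and so is $L$. In particular, $L$ is a
noetherian module over the enveloping algebra of $\bigoplus_dL_{2d}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:basic}(b,c), $L$ is of type $\FP_\infty$ and $U(\h)$ is
noetherian. So Theorem~\ref{thm:pair} applies for every $n$. The adjoint
module of $\h$ is finitely generated, because
$H_0(\h,\h)=H_1(\h,\kk)$ is finite-dimensional. Hence $L=\h\oplus\p$ is
noetherian over $U(\h)$. For the last statement, use the involution acting
on $L_d$ by $(-1)^d$.
\end{proof}

To reach the exterior powers of $L$ itself, we double $L$. We do not need
to know that the enveloping algebra of the double is noetherian.

\begin{theorem}\label{thm:ext}
Let $L$ be graded with $U(L)$ noetherian. Then $\Lambda^nL$ is a noetherian
$U(L)$-module for every $n$.
\end{theorem}

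\begin{proof}
Let $\g=L\oplus L$, and let $\sigma$ exchange the two summands. Then
$\h=\{(x,x)\}$ is isomorphic to $L$. Under this isomorphism
$\p=\{(x,-x)\}$ is the adjoint module. The K\"unneth formula gives
\[
H_i(\g,\kk)\cong\bigoplus_{a+b=i}H_a(L,\kk)\otimes H_b(L,\kk),
\]
so $\g$ is of type $\FP_\infty$ by Lemma~\ref{lem:basic}(b). Now apply
Theorem~\ref{thm:pair}.
\end{proof}

\section{Symmetric powers}\label{sec:sym}

Here we prove Theorem~\ref{ithm:main}(b). The role of $L\oplus L$ is now
played by an acyclic differential graded Lie algebra.

\begin{notation}[$\mathcal W$, $G_j$]\label{not:W}
Let $\kk[\varepsilon]$ be the exterior algebra on a generator $\varepsilon$ of
homological degree $1$, with differential $\varepsilon\mapsto1$. Then
$L\otimes\kk[\varepsilon]$ is a differential graded Lie algebra. Its
Chevalley--Eilenberg complex is
\[
\mathcal W=\bigoplus_{i,j\ge0}\Lambda^iL\otimes S^jL ,
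\]
where $\Lambda^iL\otimes S^jL$ has homological degree $i+2j$. The differential
is $d+\delta$. Up to sign, $d$ is the Chevalley--Eilenberg differential of
$L$ with coefficients in $S^jL$. The map $\delta$ is the odd derivation of
the graded-commutative algebra $\Lambda L\otimes SL$ given by
\[
\delta(1\otimes x)=x\otimes1,\qquad\delta(x\otimes1)=0\qquad(x\in L).
\]
Put $G_j=\bigoplus_{l\le j}\Lambda L\otimes S^lL$.
\end{notation}

Since $d$ preserves the symmetric degree and $\delta$ lowers it by $1$, each
$G_j$ is a subcomplex, and
\begin{equation}\label{eq:Gj}
H_i(G_j/G_{j-1})\cong H_{i-2j}(L,S^jL).
\end{equation}

\begin{lemma}\label{lem:acyclic}
We have $H_i(\mathcal W)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Say that $\Lambda^aL\otimes S^bL$ has \emph{length} $a+b$. Then $\delta$
preserves length and $d$ lowers it by $1$. Let $s$ be the odd derivation with
$s(x\otimes1)=1\otimes x$ and $s(1\otimes x)=0$. The derivation
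$\delta s+s\delta$ is the identity on generators, so it is multiplication by
$N$ in length $N$.

Let $z\ne0$ be a cycle of positive degree, and let $z_N$ be its nonzero
component of greatest length. Then $N>0$ and $\delta z_N=0$, whence
$z_N=\delta(sz_N/N)$. The cycle $z-(d+\delta)(sz_N/N)$ involves only lengths
less than $N$. Length $0$ occurs only in degree $0$, so induction on $N$
shows that $z$ is a boundary.
\end{proof}

\begin{lemma}\label{lem:edge}
For $n\ge1$ we have $H_0(L,S^nL)\cong H_{2n-1}(G_{n-1})$. Consequently,
\[
\dim H_0(L,S^nL)\le\sum_{j=0}^{n-1}\dim H_{2(n-j)-1}(L,S^jL).
\]
\end{lemma}

\begin{proof}
The complex $\mathcal W/G_{n-1}$ vanishes below degree $2n$. Its terms in
degrees $2n+1$ and $2n$ are $L\otimes S^nL$ and $S^nL$, since $S^{n+1}L$
first contributes in degree $2n+2$. The map between them is the action of
$L$, up to sign. Thus
$H_{2n}(\mathcal W/G_{n-1})\cong H_0(L,S^nL)$. By Lemma~\ref{lem:acyclic},
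the connecting map from this group to $H_{2n-1}(G_{n-1})$ is an isomorphism.
The inequality follows from Lemma~\ref{lem:filt} and \eqref{eq:Gj}.
\end{proof}

\begin{theorem}\label{thm:sym}
Let $L$ be graded with $U(L)$ noetherian. Then $S^nL$ is a noetherian
$U(L)$-module for every $n$.
\end{theorem}

\begin{proof}
We use induction on $n$, starting with $S^0L=\kk$. Suppose that $S^jL$ is
finitely generated for all $j<n$. By Lemma~\ref{lem:basic}(b), every term on
the right of the inequality in Lemma~\ref{lem:edge} is finite. Hence
$H_0(L,S^nL)$ is finite-dimensional, and $S^nL$ is finitely generated by
Lemma~\ref{lem:basic}(a).
\end{proof}

\section{Consequences for the noetherian problem}\label{sec:cons}

We first complete the proof of Theorem~\ref{ithm:main}.

\begin{proposition}\label{prop:cofinite}
Let $L$ be graded with $U(L)$ noetherian, and let $K$ be a graded subalgebra
of finite codimension. Then $\Lambda^nL$, $S^nL$ and $L\otimes L$ are
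noetherian $U(K)$-modules. In particular, the homology of $K$ with
coefficients in any of them is finite-dimensional in each degree.
\end{proposition}

\begin{proof}
For some $m$, the subalgebra $K$ contains the ideal
$I=\bigoplus_{d\ge m}L_d$. It is enough to show that the three modules are
noetherian over $U(I)$. The ring $U(I)$ is noetherian by
Lemma~\ref{lem:basic}(c), so Theorems~\ref{thm:ext} and~\ref{thm:sym} apply to
$I$.

Filter $\Lambda^nL$ by the number of factors lying in $I$. This is a finite
filtration by $I$-submodules, with subquotients
$\Lambda^{n-j}(L/I)\otimes\Lambda^jI$. Since $L/I$ is a finite-dimensional
trivial $I$-module, each subquotient is a finite direct sum of shifted copies
of $\Lambda^jI$. Thus $\Lambda^nL$ is noetherian over $U(I)$. The same
argument applies to $S^nL$. Finally,
$L\otimes L=S^2L\oplus\Lambda^2L$. The statement on homology follows from
Lemma~\ref{lem:basic}(b,c).
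\end{proof}

Read in the opposite direction, the results give a test for failure of
noetherianity.

\begin{corollary}\label{cor:test}
Let $L$ be a graded Lie algebra. Suppose that $L$ has a graded subalgebra $K$
and a graded ideal $I$ of $K$ such that $Q=K/I$ satisfies one of the
following conditions.
\begin{enumerate}
\item[(a)] For some $n$, the module $\Lambda^nQ$ or $S^nQ$ has an
infinite-dimensional subquotient on which $Q$ acts trivially.
\item[(b)] For some graded involution of $Q$ with decomposition
$Q=\h\oplus\p$, and some $n$, the $U(\h)$-module $\Lambda^n\p$ is not
finitely generated.
\end{enumerate}
Then $U(L)$ is not noetherian.
\end{corollary}

\begin{proof}
If $U(L)$ were noetherian, then so would be $U(K)$ and its factor ring
$U(Q)$. A noetherian module has no infinite-dimensional trivial subquotient,
so (a) contradicts Theorem~\ref{thm:ext} or Theorem~\ref{thm:sym}.
Condition (b) contradicts Corollary~\ref{cor:inv}.
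\end{proof}

\begin{remark}\label{rem:limit}
Theorem~\ref{ithm:main} alone cannot prove Conjecture~\ref{conj}. The tensor
powers of the adjoint module of $W_+$ are noetherian \cite{FF,FKK}, although
$U(W_+)$ is not \cite{SW14}. The argument in \cite{SW16} uses a proper
factor ring of $U(W_+)$ of finite growth, arising from the action on tensor
densities. We do not know how to produce such a factor ring for an arbitrary
graded Lie algebra.
\end{remark}

\begin{remark}
The grading enters Theorems~\ref{thm:pair}, \ref{thm:ext} and~\ref{thm:sym}
only through Lemma~\ref{lem:basic}(a). For an ungraded Lie algebra,
finiteness of $H_0(L,M)$ does not imply that $M$ is finitely generated, and
both inductions break down at this point.
\end{remark}

\end{document}
```
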